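\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\VS}{\mathcal{V}}
\newcommand{\Event}{\mathcal{E}}
\newcommand{\floor}[1]{\lfloor #1 \rfloor}
\newcommand{\ceil}[1]{\lceil #1 \rceil}

\begin{document}
\title{A Short Proof of the Distortion Characterization\\
for Voting with Representative Candidates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider elections in a metric space whose $n$ candidates are
independent samples from the electorate. Cheng, Dughmi, and Kempe
determined which positional voting systems have bounded expected
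distortion in this model. We give a short, self-contained proof of their
theorem. Sufficiency comes from one inequality that holds for every slate
of candidates. Necessity comes from a metric, defined by one formula, in
which the relevant scores can be computed exactly. The only tail bounds
used are those of Markov and Chebyshev.

The same proof determines the worst-case expected distortion of every
scoring rule, for every $n$, up to a universal constant factor. This
answers a question raised in the original paper. For instance, the
distortion is $\Theta(n/\min(k,n-k))$ for $k$-approval and
$\Theta(n/\log n)$ for the Dowdall method.
\end{abstract}

\section{Introduction}\label{sec:introduction}

A ranked ballot reveals which of two candidates a voter prefers, but not
by how much. The resulting loss in the quality of the winner is measured
by the \emph{distortion} of the voting system~\cite{PR06}. In the metric
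model of Anshelevich et al.~\cite{ABP15}, voters prefer nearby candidates,
and a candidate is judged by his average distance to the voters. If an
adversary places the $n$ candidates, positional voting systems do poorly.
Plurality and Borda Count have distortion linear in $n$~\cite{ABP15}, and
Skowron and Elkind~\cite{SE17} proved a lower bound of
$\Omega(\sqrt{\log n})$ for all scoring rules.

The picture changes when the candidates are \emph{representative}, that
is, sampled independently from the voters. Cheng, Dughmi, and Kempe
introduced this model for two candidates~\cite{CDK17}. They then found a
necessary and sufficient condition for a positional voting system to have
expected distortion bounded independently of $n$ and of the metric
space~\cite{CDK18}. Borda Count meets the condition, while Plurality and
Veto do not.

The proof in~\cite{CDK18} is the only one we know of. Its sufficiency
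part treats small $n$ separately, establishes a shifted version of the
condition, applies a Chernoff bound at each radius around an optimal
location, and integrates over the radii. Its necessity part uses a random
metric on $n^3$ locations, an interval cut into $(n^3)!$ pieces, and
concentration bounds for both the slate and the ballots.

In this paper, we give a proof of the full characterization
(Theorem~\ref{thm:main}) that needs none of these steps. We retain two
ideas of~\cite{CDK18}. One is to compare a distant candidate with the
candidates in a ball of one third the radius. The other is to let a small,
unanimous cluster of voters defeat a large, divided one. The
simplification has two sources.
\begin{enumerate}
\item We choose the ball \emph{after} the election, based on the location
of the winner. A direct count then bounds the winner's distance from any
point by the average distances of the voters and of the candidates from
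that point. Linearity of expectation finishes the argument.
\item We obtain the divided cluster by adding coordinates modulo~$1$, as
in the one-time pad~\cite{Shannon49}. This gives symmetric distances
under which a random voter ranks the cluster's candidates in an
\emph{exactly} uniform order. There are no error terms to control.
\end{enumerate}

Both halves of the proof lead to the same parameter $\eta_n$ of the
scoring rule, and together they show that the worst-case expected
distortion is $\Theta(1/\eta_n)$ (Theorem~\ref{thm:rate}). Finding this
order of growth was left open in~\cite[Section~5]{CDK18}.

\section{Preliminaries}\label{sec:preliminaries}

We work in the model of~\cite{CDK18}.

\subsection{Voters, Metric Space, and Preferences}

The electorate is a probability distribution $q$ on a metric space
$(\Omega,d)$; it may have point masses. A slate $C$ consists of $n\ge2$
candidates whose locations are independent samples from $q$. A voter $v$
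orders $C$ from nearest to farthest, and
$\pi_v(i)\in\{0,\dots,n-1\}$ is the position she gives to candidate $i$.
Distances and rankings are assumed to be measurable. All bounds below hold
however ties are resolved, both within ballots and among winners.

\subsection{Social Cost and Distortion}

A candidate or location $i$ has \emph{cost} $c_i=\E_{v\sim q}[d(v,i)]$.
If $w$ wins, the \emph{distortion} of the election is
$c_w/\min_{i\in C}c_i$. So that this ratio is meaningful, we assume that
$c^*:=\inf_{o\in\Omega}c_o$ is positive and finite. For a given voting
system, $D_n$ denotes the supremum, over all $(\Omega,d,q)$, of the
expected distortion with $n$ candidates. The system has \emph{constant
expected distortion} if $\sup_n D_n<\infty$.

\subsection{Positional Voting Systems and Scoring Rules}

A \emph{positional voting system} $\VS$ specifies, for each $n\ge2$, a
non-increasing \emph{scoring rule} $g_n:\{0,\dots,n-1\}\to[0,1]$ with
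$g_n(0)=1$ and $g_n(n-1)=0$. It elects a candidate $i$ maximizing
$\E_{v\sim q}[g_n(\pi_v(i))]$.

It will be easier to count the points that a candidate misses. Fix $n$,
and call $h(k):=1-g_n(k)$ the \emph{penalty} for position $k$. Write
$p_v(i):=h(\pi_v(i))$ and $P(i):=\E_{v\sim q}[p_v(i)]$, so that the winner
minimizes $P$. For $0\le a\le n-1$, let
\[
T:=\sum_{k=0}^{n-1}h(k),\qquad
L(a):=\sum_{k=0}^{a-1}\bigl(h(a)-h(k)\bigr),\qquad
R(a):=\sum_{k=n-a}^{n-1}h(k).
\]
Thus $T\in[1,n-1]$ is the total penalty on one ballot, $L(a)$ is the
combined lead of the first $a$ positions over the next one, and $R(a)$ is
the total penalty of the last $a$ positions. Since $h$ is non-negative and
non-decreasing,
\begin{equation}\label{eqn:basic}
L\text{ is non-decreasing},\qquad\text{and}\qquad
\frac an\,T\;\le\;R(a)\;\le\;T.
\end{equation}

\begin{definition}\label{def:eta}
The \emph{separation} of the scoring rule $g_n$ is
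\[
\eta_n:=\min_{0\le a\le n-1}\ \max\Bigl(1-\frac an,\ \frac{L(a)}{T}\Bigr).
\]
\end{definition}

The separation is small when some position near the end of the ballot is
hardly worse than the positions before it. We always have
$1/n\le\eta_n\le1$; for the second inequality, take $a=0$.

Finally, $\VS$ is \emph{consistent} with \emph{limit scoring rule}
$g:\mathbb{Q}\cap[0,1]\to[0,1]$ if every rational $x\in[0,1]$ satisfies
\[
\liminf_{n\to\infty}g_n(\floor{x(n-1)})\ge g(x)
\qquad\text{and}\qquad
\limsup_{n\to\infty}g_n(\ceil{x(n-1)})\le g(x).
\]
Consistency is assumed only in Corollary~\ref{cor:limit}.

\section{The Main Characterization Result}\label{sec:main}

Our goal is the following theorem, together with its corollary for
consistent systems.

\begin{theorem}[{\cite[Theorem 3.1]{CDK18}}]\label{thm:main}
A positional voting system has constant expected distortion if and only if
there are $n_0$ and $y\in(0,1)$ such that every $n\ge n_0$ satisfies
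\begin{equation}\label{eqn:condition}
y\sum_{k=0}^{Y-1}\bigl(g_n(k)-g_n(Y)\bigr)\;>\;
(1-y)\sum_{k=n-Y}^{n-1}\bigl(1-g_n(k)\bigr),
\qquad\text{where }Y=\ceil{y(n-1)}.
\end{equation}
\end{theorem}

\begin{corollary}[{\cite[Corollary 3.2]{CDK18}}]\label{cor:limit}
Suppose that $\VS$ is consistent with limit scoring rule $g$.
\begin{enumerate}
\item If $g$ takes two different values on $(0,1)$, then
$\sup_n D_n<\infty$.
\item If $g\equiv\kappa$ on $(0,1)$ for some $\kappa<1$, then
$\sup_n D_n=\infty$.
\end{enumerate}
\end{corollary}

We derive both from a bound for a single value of $n$.

\begin{theorem}\label{thm:rate}
For every $n\ge2$ and every scoring rule $g_n$,
\[
\frac{1}{96\,\eta_n}\;\le\;D_n\;\le\;1+\frac{9}{\eta_n}.
\]
\end{theorem}

The upper bound is proved in Section~\ref{sec:sufficiency}, the lower
bound in Section~\ref{sec:necessity}, and the corollary in
Section~\ref{sec:corollary}. Theorem~\ref{thm:main} follows by unwinding
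Definition~\ref{def:eta}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:rate}, the expected distortion is constant exactly
when $\inf_n\eta_n>0$. In our notation, \eqref{eqn:condition} reads
$yL(Y)>(1-y)R(Y)$.

Suppose that it holds for some $y$ and all $n\ge n_0$, and fix such an
$n$. Because $n-1\ge n/2$, we have $Y/n\ge y/2$ and $1-Y/n>(1-y)/2$. By
\eqref{eqn:basic}, $L(Y)>\frac{1-y}{y}\cdot\frac Yn T\ge\frac{1-y}{2}T$.
So each $a\le Y$ has $1-a/n>(1-y)/2$, and each $a\ge Y$ has
$L(a)/T>(1-y)/2$. Hence $\eta_n>(1-y)/2$. For $n<n_0$, we have
$\eta_n>1/n_0$.

Conversely, if \eqref{eqn:condition} fails for $y$ and $n$, then
$L(Y)/T\le(1-y)/y$. Taking $a=Y$ gives $\eta_n\le(1-y)/y+1/n$. If, for
every $y\in(0,1)$, this happens for infinitely many $n$, then
$\inf_n\eta_n=0$.
\end{proof}

Before turning to the two bounds, we evaluate them for some standard
rules.
\begin{itemize}
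\item For Borda Count, $L(a)/T=\frac{a(a+1)}{n(n-1)}\ge(a/n)^2$. Hence
$\eta_n\ge1/3$ and $D_n=O(1)$.
\item For $k$-approval with $1\le k\le n-1$, we have $T=n-k$, while $L(a)$
is $0$ for $a<k$ and $k$ for $a\ge k$. Hence
$\eta_n=\min(\frac{n-k+1}{n},\frac{k}{n-k})$ and
$D_n=\Theta(n/\min(k,n-k))$. This includes the bound $\Theta(n)$ for
Plurality and Veto noted in~\cite{CDK18}.
\item For the Dowdall method, which gives $1/(k+1)$ points to position $k$
before normalization, $L(a)/T=(H_{a+1}-1)/(n-H_n)$, where $H_m$ is the
$m$th harmonic number. This is $\Theta(\log n/n)$ for all $a\ge n/2$, so
$D_n=\Theta(n/\log n)$.
\end{itemize}

\subsection{Sufficiency}\label{sec:sufficiency}

The idea is that a candidate cannot win if almost all voters place him
behind the same set of almost all candidates. A winner far from some
location therefore forces many voters or many candidates to be far from it
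as well. Write $\eta=\eta_n$.

\begin{lemma}\label{lem:pointwise}
For every slate $C$ of $n$ candidates, every winner $w$, and every
location $o$,
\[
\eta\cdot d(o,w)\;\le\;6c_o+\frac3n\sum_{i\in C}d(o,i).
\]
\end{lemma}

\begin{proof}
Let $r=d(o,w)/3$ and $S=\{x\in\Omega: d(o,x)<r\}$. Let $G$ be the set of
candidates in $S$, and let $a=|G|$. Since $w\notin S$, we have $a\le n-1$.
The fractions of voters and of candidates outside $S$ are $\beta:=1-q(S)$
and $\gamma:=1-a/n$. We bound the average over voters $v$ of
\[
\Delta_v:=n\,p_v(w)-\sum_{i\in G}p_v(i).
\]

Every voter has $\Delta_v\ge-T$. A voter $v\in S$ ranks all of $G$ ahead
of $w$, because $d(v,i)<2r<d(v,w)$ for $i\in G$. For such a voter,
$\pi_v(w)\ge a$, so
\[
L(a)\;\le\;L(\pi_v(w))
\;=\!\!\sum_{i:\,\pi_v(i)<\pi_v(w)}\!\!\bigl(p_v(w)-p_v(i)\bigr)
\;\le\;\sum_{i\in G}\bigl(p_v(w)-p_v(i)\bigr)+(n-a)\,p_v(w)
\;=\;\Delta_v.
\]
On the other hand, $P(w)$ is the smallest of $n$ penalties that sum to
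$T$. Therefore
\[
(1-\beta)L(a)-\beta T\;\le\;\E_v[\Delta_v]
\;=\;nP(w)-\sum_{i\in G}P(i)\;\le\;(n-a)P(w)\;\le\;\gamma T.
\]
By the definition of $\eta$, either $\gamma\ge\eta$ or $L(a)\ge\eta T$. In
the second case, the last display gives $(1-\beta)\eta\le\beta+\gamma$.
Since $\eta\le1$, both cases yield $\eta\le2\beta+\gamma$. Now multiply by
$3r$, and use Markov's inequality in the forms $r\beta\le c_o$ and
$r\gamma\le\frac1n\sum_{i\in C}d(o,i)$.
\end{proof}

When the candidates are drawn from $q$, each has $\E[d(o,i)]=c_o$, so the
lemma gives $\E[d(o,w)]\le9c_o/\eta$. By the triangle inequality,
$c_w\le c_o+d(o,w)$. Taking the infimum over $o$, we get
$\E[c_w]\le(1+9/\eta)c^*$. Every candidate has cost at least $c^*$, so
$D_n\le1+9/\eta$.

\subsection{Necessity}\label{sec:necessity}

We build a large cluster $A$ and a small, remote cluster $B$. All voters
will agree on the order of the candidates from $B$, and will order the
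candidates from $A$ uniformly at random. The favorite in $B$ then tends to
win, although any candidate from $A$ would be much cheaper. Set
\[
\beta:=16\eta,\qquad M:=2n^2,\qquad K:=(M+2)/\beta.
\]
We have to show that $D_n\ge1/(6\beta)$. Since $D_n\ge1$, we may assume
that $\beta\le1/3$.

\begin{definition}\label{def:metric}
A location is a triple $(s,\ell,u)$, with a \emph{side} $s\in\{0,1\}$, a
\emph{label} $\ell\in\{1,\dots,M\}$, and a vector $u\in[0,1)^M$. The
cluster $A$ is the side $s=0$, and $B$ is the side $s=1$. Under $q$, the
three components are independent, $\Pr[s=1]=\beta$, and $\ell$ and $u$ are
uniform. Two distinct locations $(s,\ell,u)$ and $(s',\ell',u')$ are at
distance
\begin{equation}\label{eqn:metric}
K|s-s'|\;+\;\bigl(s\ell+s'\ell'\bigr)\;+\;
\bigl(1+((u_{\ell'}+u'_{\ell})\bmod1)\bigr).
\end{equation}
\end{definition}

Each of the three summands is symmetric and obeys the triangle inequality
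on distinct points; the third does so because its values lie in $[1,2)$.
So \eqref{eqn:metric} defines a metric. It is complete, as distinct points
are at distance at least $1$.

\begin{lemma}\label{lem:scores}
Consider a slate with pairwise distinct labels and exactly $a$ candidates
from $A$, where $1\le a\le n-1$. Let $j$ be the candidate from $B$ with
the smallest label. Then every candidate $i$ from $A$ has
\begin{equation}\label{eqn:margin}
a\bigl(P(i)-P(j)\bigr)\;=\;\beta R(a)-(1-\beta)L(a).
\end{equation}
\end{lemma}

\begin{proof}
Denote the location of each candidate $i$ by $(s_i,\ell_i,u^i)$. Draw a
voter $(s,\ell,u)$ from $q$, and let
$\xi_i:=(u_{\ell_i}+u^i_{\ell})\bmod1$. Given $s$ and $\ell$, the $\xi_i$
are fixed shifts of different coordinates of $u$, so they are independent
and uniform on $[0,1)$. Almost surely, the voter is not at the location of
a candidate. After subtracting the common term $s\ell+1$, her distances to
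the candidates are as follows.
\[
\begin{array}{l|cc}
 & i\text{ from }A & i\text{ from }B\\ \hline
\text{voter in }A & \xi_i & K+\ell_i+\xi_i\\
\text{voter in }B & K+\xi_i & \ell_i+\xi_i
\end{array}
\]
Since $K>M+1$, she ranks the candidates of her own cluster first. She
orders those from $B$ by label, and those from $A$ uniformly at random,
almost surely without ties. In particular, $j$ is in position $a$ for
voters in $A$ and in position $0$ for voters in $B$. Thus, for $i$ from
$A$,
\[
P(j)=(1-\beta)h(a),\qquad
P(i)=\frac{1-\beta}{a}\sum_{k=0}^{a-1}h(k)+\frac{\beta}{a}R(a).
\]
Subtracting gives \eqref{eqn:margin}.
\end{proof}

It remains to draw the slate. Let $a^*$ attain the minimum in
Definition~\ref{def:eta}, so that $1\le n-a^*\le\eta n$ and
$L(a^*)\le\eta T$. Let $\Event$ be the event that the labels are distinct
and that the number $b=n-a$ of candidates from $B$ satisfies
$|b-\beta n|\le\beta n/2$. Two labels coincide with probability at most
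$\binom n2/M\le1/4$. The variable $b$ is binomial with mean
$\beta n\ge16$, so by Chebyshev's inequality, the condition on $b$ fails
with probability at most $4/(\beta n)\le1/4$. Hence $\Pr[\Event]\ge1/2$.

Under $\Event$, we have $8\eta n\le b\le n/2$, and so $n/2\le a\le a^*$.
By \eqref{eqn:basic}, $R(a)\ge T/2$ and $L(a)\le\eta T$. The right-hand
side of \eqref{eqn:margin} is then at least $8\eta T-\eta T=7\eta T>0$.
Thus $j$ strictly beats every candidate from $A$, and the winner is from
$B$. His cost is at least $(1-\beta)K\ge2K/3$, whereas each candidate from
$A$ has cost at most $\beta K+M+2=2\beta K$. The distortion under $\Event$
is therefore at least $1/(3\beta)$, and
$D_n\ge1/(6\beta)=1/(96\eta)$. This proves Theorem~\ref{thm:rate}.

\begin{remark}
The same bound is attained by a finite metric space: restrict the
coordinates of $u$ to multiples of $1/n^4$. If all voters ranked according
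to the table and broke ties uniformly at random, \eqref{eqn:margin} would
still be exact, giving $P(i)-P(j)\ge7\eta T/a\ge7/n^2$ under $\Event$. The
true ballots can differ from these only for voters who are at a
candidate's location or who have two equal values $\xi_i$. Such voters
have mass at most $(n+\binom n2)/n^4\le1/n^2$, so they change $P(i)-P(j)$
by at most $2/n^2$. The rest of the argument is unchanged.
\end{remark}

\section{Proof of Corollary~\ref{cor:limit}}\label{sec:corollary}

By Theorem~\ref{thm:rate}, it suffices to decide whether $\eta_n$ stays
bounded away from $0$ for large $n$.

For the first part, observe that $g$ is non-increasing: if $x<x'$, then
$g_n(\ceil{x(n-1)})\ge g_n(\floor{x'(n-1)})$ for large $n$, and
consistency gives $g(x)\ge g(x')$. So there are rationals $0<x<x'<1$ with
$\delta:=g(x)-g(x')>0$. For large $n$, consistency also gives
\[
g_n(\floor{x(n-1)})-g_n(\ceil{x'(n-1)})\;\ge\;\delta/2.
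\]
If $a\ge x'(n-1)$, then each position $k\le\floor{x(n-1)}$ contributes at
least $\delta/2$ to $L(a)$, so $L(a)\ge x(n-1)\delta/2\ge x\delta T/2$.
Otherwise, $1-a/n>1-x'$. Hence $\eta_n\ge\min(x\delta/2,\,1-x')$.

For the second part, fix a rational $0<\epsilon<\min(1/2,1-\kappa)$. Let
$m=\ceil{\epsilon(n-1)}$ and $a=n-1-m=\floor{(1-\epsilon)(n-1)}$. For
large $n$, we have $m+1\le2\epsilon n$, $g_n(m)\le\kappa+\epsilon$, and
$g_n(a)\ge\kappa-\epsilon$. Consequently,
\[
1-\frac an\le2\epsilon,\qquad
L(a)\le m+2\epsilon n\le4\epsilon n,\qquad
T\ge(n-m)h(m)\ge(1-2\epsilon)(1-\kappa-\epsilon)\,n.
\]
Letting first $n\to\infty$ and then $\epsilon\to0$ shows that
$\eta_n\to0$. \qed

\section{Conclusions}\label{sec:conclusions}

With representative candidates, the worst-case expected distortion of a
scoring rule is the reciprocal of its separation, up to a universal
constant factor. The characterization of Cheng, Dughmi, and Kempe is the
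statement that the distortion stays bounded exactly when the separation
stays away from zero.

We have not optimized the constants. For Borda Count, our general bound
gives $28$, whereas~\cite{CDK18} reports $16$ from an argument tailored to
that rule. It would be interesting to know the exact value.

Lemma~\ref{lem:pointwise} makes no assumption about how the slate is
chosen. The upper bound therefore survives arbitrary correlations between
the candidates, provided that each has marginal distribution $q$. This
suggests using the lemma to analyze other ways of nominating candidates.

\end{document}
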